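\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\THam}{\widetilde{\mathrm{Ham}}}
\newcommand{\Tphi}{\widetilde{\phi}}
\newcommand{\Tpsi}{\widetilde{\psi}}
\newcommand{\oc}{\overline{c}}
\newcommand{\cv}{c_1^{\mathrm{Vert}}}
\newcommand{\Fib}{\mathrm{fib}}
\newcommand{\Sec}{\mathrm{sec}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Associativity and the descent of spectral invariants}
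\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McDuff proved two theorems giving conditions on the minimal Chern number and the quantum product of a closed symplectic manifold $M$ under which the spectral invariants, or their asymptotic versions, descend to the Hamiltonian group. This note gives a short proof of both. Her inductive calculations of Gromov--Witten invariants are replaced by one instance of the associativity relation and a telescoping sum. The proof does not need her hypothesis on divisors, and it covers the cases with $\rank H_2(M)=1$ that she left open. In particular, the spectral invariants descend whenever $c_1$ vanishes on $\pi_2(M)$ and whenever $M$ is negatively monotone.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Consider a closed connected symplectic manifold $(M,\omega)$ of dimension $2n$, with Hamiltonian group $\Ham$. Floer theory attaches a real number $c(a,\Tphi)$, called a \emph{spectral invariant}, to each nonzero quantum homology class $a$ and each element $\Tphi$ of the universal cover $\THam$; see Schwarz \cite{Sch}, Oh \cite{Oh} and Usher \cite{U}. The \emph{asymptotic spectral invariants} are
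$$
\oc(a,\Tphi):=\liminf_{k\to\infty}\tfrac1k\,c(a,\Tphi^k).
$$
Such a function \emph{descends} if it depends only on the image of $\Tphi$ in $\Ham$. Schwarz proved that the spectral invariants descend when $\omega$ and $c_1$ both vanish on $\pi_2(M)$. Entov and Polterovich \cite{EP} found that for $\C P^n$ only the asymptotic ones do. McDuff \cite[Theorems~1.1 and~1.3]{Mc} extended these results to large classes of manifolds, and our purpose is to give a simpler proof of her theorems.

Write $\langle a,b,c\rangle^M_\beta$ for the genus zero Gromov--Witten invariant in the class $\beta\in H_2(M)$. The quantum product is \emph{undeformed} if all such invariants with $\beta\neq0$ vanish, and $M$ is \emph{strongly uniruled} if some invariant $\langle pt,a,b\rangle^M_\beta$ with $\beta\ne0$ does not. The \emph{minimal Chern number} $N$ is the positive generator of $c_1(\pi_2(M))$, or $\infty$ if this group is trivial. Finally, $M$ is \emph{negatively monotone} if $[\omega]$ is a negative multiple of $c_1$ on $\pi_2(M)$.

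\begin{thm}\label{thm:asymp}
Each of the following conditions implies that the asymptotic spectral invariants descend to $\Ham$.
\begin{itemize}
\item[(i)] All invariants $\langle a,b,c\rangle^M_\beta$ with $c_1(\beta)>0$ vanish. This is so if the quantum product is undeformed, if $M$ is negatively monotone, or if $N=\infty$.
\item[(ii)] $n+1\le N<\infty$.
\item[(iii)] $N=n$ and $M$ is not strongly uniruled.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:exact}
Each of the following conditions implies that the spectral invariants themselves descend to $\Ham$.
\begin{itemize}
\item[(i)] Either $2n<N\le\infty$, or $N\ge n+1$ and $M$ is not strongly uniruled.
\item[(ii)] $[\omega]=\kappa c_1$ on $\pi_2(M)$ for some $\kappa\le0$.
\end{itemize}
\end{thm}

\begin{rmk}
Theorem~\ref{thm:asymp}(i) contains Theorems 1.1 and 1.3(iv) of \cite{Mc}. Parts (i), (ii) and (iii) of Theorem 1.3 of \cite{Mc} are contained in our Theorems \ref{thm:exact}(i), \ref{thm:asymp}(ii) and \ref{thm:asymp}(iii) respectively.

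Our statements are stronger in three ways. First, \cite[Theorem~1.3]{Mc} assumes throughout that the even homology is generated by divisors or that the quantum product is undeformed, or more generally that a technical condition (D) holds. We assume none of these. Second, \cite[Theorems~1.1 and~1.3(iii)]{Mc} exclude certain manifolds with $\rank H_2(M)=1$, and we do not. Third, for negatively monotone $M$ we obtain the descent of $c$ as well as that of $\oc$.
\end{rmk}

\begin{cor}
If $M$ satisfies one of the conditions of Theorem~\ref{thm:asymp}, for example if $c_1$ vanishes on $\pi_2(M)$, then the Hofer norm on $\Ham$ is unbounded.
\end{cor}

\begin{proof}
Ostrover's construction \cite{Os} gives this conclusion whenever the asymptotic invariants descend; see \cite[\S2.2]{Mc}.
\end{proof}

Here is the idea of the proof of the theorems. A loop $\gamma$ in $\Ham$ determines a fibration $P\to S^2$ with fiber $M$, and a count of its holomorphic sections gives the Seidel element $\Ss(\gamma)$ in the quantum homology of $M$. As in \cite{Mc}, degree counts show that some iterate of $\gamma$ has Seidel element $\lambda\one+x$, where $x$ is nilpotent and $\lambda$ is a series in the Novikov variable $t$. The difficulty is to show that the leading exponent $\nu(\lambda)$ of this series is zero. It has to be deduced from the normalization $u^{n+1}=0$ of the coupling class $u\in H^2(P;\R)$.

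When the moduli space of sections is compact, this is done by an argument due to Seidel and published in \cite{Sch}. To allow for bubbling, McDuff singles out a section class of least energy, uses it to construct a divisor in $P$, and proves that this divisor is dual to $u$. That takes several inductions, on energy and on powers of divisors, based on the Lee--Pandharipande relation \cite{LP}. They have to be adapted to the various cases, and they are the source of condition (D) and of the restriction on $\rank H_2(M)$.

We keep all the section classes together, and recover $\nu(\lambda)$ from the logarithmic derivative of $\lambda$. Put $\lambda'=-t\,d\lambda/dt$. Associativity in $P$ yields the identity
\begin{equation}\label{eq:idea}
\int_P u^{\circ(n+1)}\;=\;(n+1)\,\frac{\lambda'}{\lambda}\int_M[\omega]^{*n},
\end{equation}
where $*$ is the quantum product of $M$ and $\circ$ is the fiberwise quantum product of $P$. The constant term on the left is $\int_Pu^{n+1}=0$, and that on the right is $-(n+1)\nu(\lambda)\int_M\omega^n$. This one calculation, carried out in \S\ref{s:GW}, serves for all cases of both theorems.

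\begin{rmk}[Earlier work]
(i) The reduction to $\nu(\lambda)=0$ in \S\S\ref{s:sp}--\ref{s:main} follows the ideas of Seidel \cite{Sei}, Entov--Polterovich \cite{EP} and McDuff \cite{Mc}. We give it in full, so the proofs of the two theorems quote nothing from \cite{Mc}. They use only the Gromov--Witten axioms listed in \S\ref{ss:qh} and the standard facts \eqref{eq:spec}, \eqref{eq:seidel} and \eqref{eq:fib}, all of which are also inputs to \cite{Mc}.

(ii) The separation of the quantum product of $P$ into fiber and section parts comes from McDuff's earlier paper \cite{Mcq}, where it is used to split the ring $H^*(P)$ when the fiber invariants vanish. Our Lemma~\ref{le:rec} is a nonequivariant relative, valid for all loops, of the intertwining relation for the equivariant Seidel map of a circle action; see Maulik--Okounkov \cite[\S8.2]{MO} and Liebenschutz-Jones \cite{LJ}. What we believe to be new is its use to obtain \eqref{eq:idea}, and hence $\nu(\lambda)$.

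(iii) Branson \cite{Br} adapted McDuff's induction to all loops with scalar Seidel element, with no restriction on $N$ but still under condition (D). For negatively monotone $M$ the sum $c(\one,\Tphi)+c(\one,\Tphi^{-1})$, in which $\nu(\lambda)$ cancels, was already known to descend; see Kawamoto \cite{K} and the discussion in Sun \cite{Sun}.
\end{rmk}

\section{Quantum homology and spectral invariants}\label{s:sp}

This section fixes notation and reduces the theorems to upper bounds for the valuations of Seidel elements.

\subsection{Quantum homology}\label{ss:qh}

We use the following properties of the genus zero invariants of a closed symplectic manifold $X$, with insertions in $H_*(X;\R)$. See \cite[Ch.~7]{MS}, and \cite{FO} for the construction when $X$ is not semipositive.
\begin{itemize}
\item[(G1)] If $\langle v_1,v_2,v_3\rangle_\alpha\neq0$ for homogeneous $v_i$, then $\sum\codim v_i=\dim X+2c_1(\alpha)$, and $\alpha$ is represented by a genus zero $J$-holomorphic stable map for each tame $J$. In particular $\alpha$ is spherical, and has positive area unless it is zero. Only finitely many such $\alpha$ have area below a given bound.
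\item[(G2)] For $\alpha=0$ this invariant is the triple intersection number. For $\alpha\ne0$ we have $\langle v_1,v_2,[X]\rangle_\alpha=0$, and $\langle v_1,v_2,D\rangle_\alpha=(D\cdot\alpha)\langle v_1,v_2\rangle_\alpha$ when $\codim D=2$.
\item[(G3)] The invariants are symmetric in insertions of even degree. So is the sum
$$
\sum_{\alpha_1+\alpha_2=\alpha}\ \sum_i\ \langle v_1,v_2,\eta_i\rangle_{\alpha_1}\langle\eta_i^*,v_3,v_4\rangle_{\alpha_2}
$$
as a function of $v_1,\dots,v_4$, where $\{\eta_i\}$ and $\{\eta_i^*\}$ are dual bases of the even homology $H_{ev}(X;\R)$. This is the associativity relation.
\end{itemize}

Let $\Lambda$ be the field of series $\lambda=\sum r_it^{\varepsilon_i}$ with $r_i,\varepsilon_i\in\R$ and $\varepsilon_i$ strictly decreasing to $-\infty$. The quantum homology $QH_*(M)$ is $H_*(M;\R)\otimes\Lambda[q,q^{-1}]$, where $\deg q=2$. All our calculations in $M$ take place in the subring $QH_{2n}(M)$. Setting $q=1$ identifies it with
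$$
\Aa=\bigoplus_{k=0}^nE_k,\qquad E_k:=H_{2n-2k}(M;\R)\otimes\Lambda .
$$
We put $F_k:=\bigoplus_{j\ge k}E_j$, with $E_j=0$ unless $0\le j\le n$. The valuation $\nu$ of an element of $\Lambda$ or $\Aa$ is the largest exponent of $t$ that occurs in it, and $\nu(0)=-\infty$.

The intersection number $a\cdot b$ is taken to be zero for classes of noncomplementary dimensions. It and the Gromov--Witten invariants are extended linearly over $\Lambda$. The quantum product on $\Aa$ is given by
$$
(a*b)\cdot c=\sum_\beta\langle a,b,c\rangle^M_\beta\,t^{-\omega(\beta)}.
$$
It is commutative and associative with unit $\one=[M]$, and $a^k$ will always mean a quantum power. By (G1) we have $\nu(a*b)\le\nu(a)+\nu(b)$, and
\begin{equation}\label{eq:deg}
\text{the contribution of $\beta$ to $E_j*E_k$ lies in }E_{j+k-c_1(\beta)}.
\end{equation}
If $M$ is not strongly uniruled, then
\begin{equation}\label{eq:nonuni}
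pt*F_1=0\quad\text{and}\quad F_1\text{ is an ideal in }\Aa .
\end{equation}
Indeed, for $a\in F_1$ we have $pt*a=pt\cap a=0$. Hence, for any $b$, the coefficient of $\one$ in $a*b$ is $(a*b)\cdot pt=(pt*a)\cdot b=0$.

\begin{defn}
A $\Lambda$-linear map $L:\Aa\to\Aa$ \emph{lowers dimension} if $L(F_k)\subset F_{k+1}$ for all $k$. An element $x\in\Aa$ lowers dimension if the map $a\mapsto x*a$ does. In this case $x^{n+1}=0$.
\end{defn}

\subsection{A criterion for descent}

Spectral invariants are defined using mean normalized Hamiltonians. We need just two of their properties:
\begin{equation}\label{eq:spec}
c(a,\Tphi\Tpsi)\le c(a,\Tphi)+c(\one,\Tpsi),\qquad c(\one,\gamma)=\nu(\Ss(\gamma)).
\end{equation}
Here $0\ne a\in QH_*(M)$ and $\Tphi,\Tpsi\in\THam$, while $\gamma$ lies in the central subgroup $\pi_1(\Ham)$ of $\THam$. The Seidel element $\Ss(\gamma)\in\Aa$ is recalled in \S\ref{ss:seidel}. For \eqref{eq:spec} see \cite{Oh}, \cite[\S4]{EP} and \cite[\S\S12.4--12.5]{MS}, and for general $M$ see \cite{FOOO}, in particular Theorem 30.1 of the arXiv version. Other sign conventions exchange $\gamma$ and $\gamma^{-1}$, which affects nothing below.

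\begin{lemma}\label{le:des}
{\rm(i)} The spectral invariants descend if $\nu(\Ss(\gamma))\le0$ for every $\gamma\in\pi_1(\Ham)$.

{\rm(ii)} The asymptotic spectral invariants descend if, for every $\gamma$, the sequence $\nu(\Ss(\gamma^k))$, $k\ge1$, is bounded above.
\end{lemma}

\begin{proof}
Since $\gamma$ is central, \eqref{eq:spec} gives
$$
c\bigl(a,(\Tphi\gamma)^k\bigr)\le c(a,\Tphi^k)+\nu(\Ss(\gamma^k)).
$$
Thus $c(a,\Tphi\gamma)\le c(a,\Tphi)$ in case (i), and $\oc(a,\Tphi\gamma)\le\oc(a,\Tphi)$ in case (ii). Replacing $(\Tphi,\gamma)$ by $(\Tphi\gamma,\gamma^{-1})$ gives the opposite inequalities.
\end{proof}

\section{The main argument}\label{s:main}

We now deduce both theorems from Proposition~\ref{prop:key}, which is proved in \S\ref{s:GW}.

\subsection{The Seidel element}\label{ss:seidel}

Let $P\to S^2$ be the fibration with fiber $M$ whose clutching function is the loop $\gamma$. Denote by $\cv$ the first Chern class of its vertical tangent bundle. The \emph{coupling class} $u\in H^2(P;\R)$ is determined by the conditions
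$$
u|_M=[\omega],\qquad u^{n+1}=0.
$$
The manifold $P$ has a symplectic form whose class is $u$ plus a pullback from $S^2$, and a tame almost complex structure for which the projection is holomorphic. So by (G1) a class with a nonzero invariant is spherical and has degree $\ge0$ over $S^2$. Spherical classes of degree $0$ and $1$ are called \emph{fiber classes} and \emph{section classes}. By the homotopy exact sequence every fiber class, and hence the difference of any two section classes, comes from $\pi_2(M)$.

Let $\iota:H_*(M)\to H_*(P)$ be induced by the inclusion of a fiber. Define a $\Lambda$-linear map $\Psi:\Aa\to\Aa$ by
\begin{equation}\label{eq:Psi}
(\Psi a)\cdot b=\sum_{\sigma}\langle\iota a,\iota b\rangle^P_\sigma\,t^{-u(\sigma)},
\end{equation}
where $\sigma$ runs over the section classes, and put $\Ss(\gamma):=\Psi\one$. Seidel's theorem \cite{Sei}, as extended in \cite{LMP,Mcq} (see also \cite[\S11.4]{MS}), states that
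\begin{equation}\label{eq:seidel}
\Ss:\pi_1(\Ham)\to\Aa^\times\text{ is a homomorphism, and }\ \Psi a=\Ss(\gamma)*a.
\end{equation}
By (G2) we have $\langle\iota\one,\iota b\rangle_\sigma=\langle\iota\one,\iota\one,\iota b\rangle_\sigma$. Since $c_1(TP)(\sigma)=\cv(\sigma)+2$, it follows from (G1) that
\begin{equation}\label{eq:degS}
\text{the contribution of $\sigma$ to $\Ss(\gamma)$ lies in }E_{-\cv(\sigma)}.
\end{equation}

For $k\in\Z$ let $G_k$ be the sum of the $E_j$ with $j\equiv k \pmod N$; when $N=\infty$ this means $G_k=E_k$. Then $G_j*G_k\subset G_{j+k}$ by \eqref{eq:deg}. All section classes have the same value of $\cv$ modulo $N$, so \eqref{eq:degS} gives
\begin{equation}\label{eq:homog}
\Ss(\gamma)\in G_d\quad\text{for some }d.
\end{equation}

\subsection{The valuation of the scalar part}

Let $h\in E_1$ be the Poincar\'e dual of $[\omega]$.

\begin{prop}\label{prop:key}
Suppose that
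\begin{itemize}
\item[(a)] $h^k\in F_k$ for $0\le k\le n$, and $h^{n+1}\in\Lambda\one$;
\item[(b)] $\Ss(\gamma)=\lambda\one+x$, where $\lambda\in\Lambda$ and $x$ lowers dimension.
\end{itemize}
Then $\nu(\lambda)=0$.
\end{prop}

In our situation these hypotheses hold for reasons of degree.

\begin{lemma}\label{le:cases}
Condition {\rm(a)} holds in each case of Theorem~\ref{thm:asymp}. For every loop $\gamma$, condition {\rm(b)} holds for $\gamma$ itself in case {\rm(i)}, and for $\gamma^N$ in cases {\rm(ii)} and {\rm(iii)}.
\end{lemma}

\begin{proof}
In case (i), \eqref{eq:deg} gives $F_j*F_k\subset F_{j+k}$. Hence $h^k\in F_k$ for all $k$, so that $h^{n+1}=0$, and every element of $F_1$ lowers dimension. This gives (a) and (b).

In the other cases we use that $h^k\in G_k$, and that $\Ss(\gamma^N)=\Ss(\gamma)^N\in G_0$ by \eqref{eq:homog}. In case (ii), $G_k=E_k$ for $0\le k\le n$ and $G_{n+1}\subset E_0$. So (a) holds, and (b) holds with $x=0$.

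In case (iii), \eqref{eq:nonuni} shows that $h^k\in G_k\cap F_1=E_k$ for $1\le k\le n$, that $h^{n+1}\in E_n*h=0$, and that $pt$ lowers dimension. Since $G_0=\Lambda\one\oplus\Lambda\,pt$, both conditions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
Fix $\gamma$. By Lemma~\ref{le:cases} and Proposition~\ref{prop:key}, there is $m\ge1$ such that $\Ss(\gamma^m)=\lambda\one+x$ with $\nu(\lambda)=0$ and $x^{n+1}=0$. For $k\ge0$ and $0\le r<m$ we have
$$
\Ss(\gamma^{mk+r})=\sum_{j=0}^{n}\binom kj\lambda^{k-j}\;x^j*\Ss(\gamma^r).
$$
The valuation of this element is at most the largest of the finitely many values $\nu(x^j*\Ss(\gamma^r))$. Now apply Lemma~\ref{le:des}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By Lemma~\ref{le:des}(i) it is enough to show that $\nu(\Ss(\gamma))\le0$ for every $\gamma$.

(i) Suppose that $\langle pt,a,b\rangle^M_\beta\ne0$ with $\beta\ne0$ and $a,b$ homogeneous. By (G1) and (G2), $2c_1(\beta)=\codim a+\codim b$ lies in $(0,4n]$, so $N\le 2n$. Thus under either alternative $N\ge n+1$ and $M$ is not strongly uniruled. By \eqref{eq:homog}, $\Ss(\gamma)$ lies in a single $E_k$. A unit cannot lie in the proper ideal $F_1$, so $\Ss(\gamma)=\lambda\one$. Condition (a) holds by Lemma~\ref{le:cases}, and Proposition~\ref{prop:key} gives $\nu(\Ss(\gamma))=0$.

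(ii) Spherical classes of positive area have $c_1<0$, so we are in case (i) of Theorem~\ref{thm:asymp}. By Lemma~\ref{le:cases} and Proposition~\ref{prop:key}, the coefficient of $\one$ in $\Ss(\gamma)$ has valuation $0$. By \eqref{eq:Psi} and \eqref{eq:degS}, there is therefore a section class on which both $u$ and $\cv$ vanish. It follows that $u(\sigma)=\kappa\,\cv(\sigma)$ for every section class $\sigma$. The classes that contribute to $\Ss(\gamma)$ have $\cv(\sigma)\le0$, and hence $u(\sigma)\ge0$. Thus $\nu(\Ss(\gamma))\le0$.
\end{proof}

\section{A calculation of Gromov--Witten invariants}\label{s:GW}

It remains to prove Proposition~\ref{prop:key}.

\subsection{The fiberwise product}

Put $\Aa_P:=H_{ev}(P;\R)\otimes\Lambda$, and let $\rho:\Aa_P\to\Aa$ be given by intersection with a fiber. Then $\iota a\cdot v=a\cdot\rho v$, and the Wang exact sequence says that $\ker\rho=\iota(\Aa)$. Let $H\in H_{2n}(P;\R)$ be the Poincar\'e dual of $u$, so that $\rho H=h$.

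Denote by $\langle v_1,v_2,v_3\rangle_\Fib$ and $\langle v_1,v_2,v_3\rangle_\Sec$ the sums
$$
\sum_\alpha\langle v_1,v_2,v_3\rangle^P_\alpha\,t^{-u(\alpha)}
$$
taken over the fiber classes and the section classes respectively. On each of these sets $u$ differs from the symplectic area by a constant, so both sums lie in $\Lambda$. The \emph{fiberwise product} on $\Aa_P$ is defined by $(v\circ w)\cdot z=\langle v,w,z\rangle_\Fib$.

A holomorphic curve in a fiber class that meets a given fiber is contained in it. The corresponding statement for invariants is \cite[Proposition~1.6(ii)]{Mcq}, which after summing over the classes reads
\begin{equation}\label{eq:fib}
\langle\iota a,v,w\rangle_\Fib=(a*\rho v)\cdot\rho w,\qquad a\in\Aa,\ \ v,w\in\Aa_P.
\end{equation}
The right side equals both $\iota(a*\rho v)\cdot w$ and $a\cdot(\rho v*\rho w)$. Therefore
\begin{equation}\label{eq:module}
\iota a\circ v=\iota(a*\rho v),\qquad \rho(v\circ w)=\rho v*\rho w.
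\end{equation}

\subsection{A recursion}

For $\lambda\in\Lambda$ put $\lambda':=-t\,d\lambda/dt$. For a $\Lambda$-linear map $L:\Aa\to\Aa$, let $L'$ be the $\Lambda$-linear map obtained by differentiating in this way each entry of the matrix of $L$ in a homogeneous basis of $H_{ev}(M;\R)$. Thus $\Psi'$ is given by \eqref{eq:Psi} with an extra factor $u(\sigma)$ in each term. Since $H\cdot\sigma=u(\sigma)$, (G2) gives
\begin{equation}\label{eq:div}
\langle\iota a,H,\iota b\rangle_\Sec=(\Psi'a)\cdot b .
\end{equation}
Now define
$$
\Phi(a,v):=\langle\iota a,\iota\one,v\rangle_\Sec,\qquad a\in\Aa,\ \ v\in\Aa_P.
$$
Since $\iota\one\cdot\sigma=1$ for every section class, (G2) also gives
\begin{equation}\label{eq:Phi}
\Phi(a,[P])=0,\qquad\Phi(a,\iota b)=(\Psi a)\cdot b.
\end{equation}
The next lemma holds for every $M$ and every $\gamma$.

\begin{lemma}\label{le:rec}
For all $a\in\Aa$ and $v\in\Aa_P$,
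$$
\Phi(a,H\circ v)=\Phi(h*a,v)+(\Psi'a)\cdot\rho v.
$$
\end{lemma}

\begin{proof}
Multiply the sum in (G3) by $t^{-u(\alpha)}$ and add over all section classes $\alpha$. Classes of negative degree have no invariants, so in each nonzero term one of $\alpha_1,\alpha_2$ is a fiber class and the other is a section class. Hence
$$
\langle v_1\circ v_2,v_3,v_4\rangle_\Sec+\langle v_1,v_2,v_3\circ v_4\rangle_\Sec
$$
is symmetric in $v_1,\dots,v_4$. We evaluate it in two orders, using \eqref{eq:module}. At $(\iota a,\iota\one,H,v)$ it equals $\Phi(a,H\circ v)$, because $\iota a\circ\iota\one=\iota(a*\rho\iota\one)=0$. At $(\iota a,H,\iota\one,v)$ it equals
$$
\langle\iota(h*a),\iota\one,v\rangle_\Sec+\langle\iota a,H,\iota\rho v\rangle_\Sec ,
$$
which is $\Phi(h*a,v)+(\Psi'a)\cdot\rho v$ by \eqref{eq:div}.
\end{proof}

Define the fiberwise powers of $H$ by $H_0:=[P]$ and $H_{k+1}:=H\circ H_k$. Then $\rho H_k=h^k$ by \eqref{eq:module}.

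\begin{cor}\label{cor:sum}
If $h^{n+1}\in\Lambda\one$, then
\begin{equation}\label{eq:sum}
[P]\cdot H_{n+1}=\sum_{k=0}^n\bigl(\Psi'\Psi^{-1}h^k\bigr)\cdot h^{n-k}.
\end{equation}
\end{cor}

\begin{proof}
By \eqref{eq:seidel}, $\Psi$ is invertible and commutes with multiplication by $h$. Put $T_k:=\Phi(\Psi^{-1}h^k,H_{n+1-k})$ for $0\le k\le n+1$. Lemma~\ref{le:rec} with $a=\Psi^{-1}h^k$ and $v=H_{n-k}$ shows that the $k$th term of the sum is $T_k-T_{k+1}$. Since $T_{n+1}=0$ by \eqref{eq:Phi}, the sum equals $T_0$.

Write $h^{n+1}=\mu\one$. Then $H_{n+1}-\mu[P]\in\ker\rho$, so $H_{n+1}=\mu[P]+\iota y$ for some $y\in\Aa$. By \eqref{eq:Phi} again, and because $[P]\cdot[P]=0$,
\[
T_0=\Phi\bigl(\Psi^{-1}\one,\ \mu[P]+\iota y\bigr)=\one\cdot y=[P]\cdot H_{n+1}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

By (b) and \eqref{eq:seidel} we have $\Psi=\lambda I+L$, where $L$ lowers dimension. As $L$ is nilpotent and $\Psi$ is invertible, $\lambda\ne0$. The map $L'$ also lowers dimension, since this property amounts to the vanishing of certain matrix entries. Multiplying $\Psi'=\lambda'I+L'$ by $\Psi^{-1}=\sum_{j=0}^n\lambda^{-j-1}(-L)^j$, we find that
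$$
\Psi'\Psi^{-1}=\frac{\lambda'}{\lambda}\,I+K,\qquad\text{where $K$ lowers dimension.}
$$
By (a), $(Kh^k)\cdot h^{n-k}\in F_{k+1}\cdot F_{n-k}=0$. Moreover $h^k\cdot h^{n-k}=\one\cdot h^n$. So \eqref{eq:sum} becomes
\begin{equation}\label{eq:final}
[P]\cdot H_{n+1}=(n+1)\,\frac{\lambda'}{\lambda}\,(\one\cdot h^n),
\end{equation}
which is the Poincar\'e dual form of \eqref{eq:idea}.

Write $\equiv$ for equality in $\Lambda$ up to negative powers of $t$. By (G1) and (G2), the products $*$ and $\circ$ of real homology classes differ from the classical intersection products only by negative powers of $t$. Hence
$$
[P]\cdot H_{n+1}\equiv\int_Pu^{n+1}=0,\qquad \one\cdot h^n\equiv\int_M\omega^n>0.
$$
The leading terms cancel in $\lambda'+\nu(\lambda)\lambda$, so $\lambda'/\lambda\equiv-\nu(\lambda)$. Comparing the constant terms in \eqref{eq:final} therefore gives
$$
0=-(n+1)\,\nu(\lambda)\int_M\omega^n .
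$$
Thus $\nu(\lambda)=0$. This proves the proposition, and with it Theorems~\ref{thm:asymp} and~\ref{thm:exact}.\qed

\section{Examples}\label{s:ex}

Two familiar manifolds illustrate the hypotheses of Proposition~\ref{prop:key}.

First let $M=S^2$ with area $1$, so that $h=pt$ and $h^2=t^{-1}\one$. Condition (a) holds. A full rotation $\gamma$ has $\Ss(\gamma)=t^{1/2}pt$, which does not satisfy (b). Here $\Psi\one=t^{1/2}pt$ and $\Psi\,pt=t^{-1/2}\one$, so
$$
\Psi'\Psi^{-1}\one=\tfrac12\one,\qquad\Psi'\Psi^{-1}pt=-\tfrac12\,pt.
$$
The left side of \eqref{eq:sum} is $H\cdot H=0$, and the identity reads $0=\frac12-\frac12$. The spectral invariants do not descend, since $c(\one,\gamma)=\frac12$. The asymptotic ones do, by Theorem~\ref{thm:asymp}(ii).

Next let $M=S^2\times S^2$ with factors of areas $r$ and $s$. This manifold is strongly uniruled and has $N=n=2$. Condition (a) fails, because
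$$
h^2=2rs\,pt+\bigl(r^2t^{-r}+s^2t^{-s}\bigr)\one\notin F_2.
$$
When $r\ne s$ the asymptotic invariants do not descend, by Ostrover \cite{Os2}. So, as McDuff points out in \cite[Remark~1.4]{Mc}, the second hypothesis of Theorem~\ref{thm:asymp}(iii) cannot be dropped.

\end{document}
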